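\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\newcommand{\oST}{\overline{\mathrm{ST}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\sS}{\textsf{S}}
\newcommand{\co}{\colon}
\newcommand{\minus}{\smallsetminus}

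\begin{document}

\title{Moduli spaces of algebraic stacks via closed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alper, Halpern-Leistner and Heinloth that, in characteristic $0$, the stacks with a separated good moduli space are the $\Theta$-reductive and \sS-complete ones. We show that these two conditions force an \'etale quotient presentation to have, after shrinking, a closed graph, and that presentations with closed graph always glue. The argument applies to adequate moduli spaces in any characteristic. It also shows that $\Theta$-reductivity can be dropped from the criterion for a proper moduli space.
\end{abstract}

\maketitle

\section{Introduction}

By the Keel--Mori theorem \cite{KM}, an algebraic stack with finite inertia has a coarse moduli space. For stacks with positive dimensional stabilizers, the corresponding role is played by Alper's good moduli spaces \cite{Alp13}, which are modeled on the quotients of geometric invariant theory. Alper, Halpern-Leistner and Heinloth found that their existence is governed by two valuative criteria. The purpose of this note is to give a simpler proof of their theorem.

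\begin{thmx}[{\cite[Thm.~A]{AHLH}}]\label{T:A}
Let $S$ be a noetherian algebraic space of characteristic $0$, and let $\cX\to S$ be a finitely presented algebraic stack with separated diagonal and affine stabilizers. The following are equivalent:
\begin{enumerate}
\item $\cX$ has a good moduli space $X$ that is separated over $S$;
\item $\cX$ is $\Theta$-reductive and \sS-complete over $S$ (Definition~\ref{D:filling}).
\end{enumerate}
When they hold, $X\to S$ is proper exactly when $\cX\to S$ satisfies the existence part of the valuative criterion for properness.
\end{thmx}

Let us first recall the original approach. The local structure theorem of Alper, Hall and Rydh \cite{AHR20,AHR} covers $\cX$ by \'etale morphisms $f\co\cW=[\Spec A/\GL_n]\to\cX$, and the problem is to glue the quotients $\pi\co\cW\to M=\Spec A^{\GL_n}$. In \cite{AHLH} one shrinks $\cW$ until $f$ has two properties. The first, $\Theta$-surjectivity, is obtained from the algebraicity of the stack of filtrations and the Hilbert--Mumford criterion. The second, preservation of stabilizers, is obtained from the theory of unpunctured inertia, which rests on Kempf's optimal destabilization, an equivariant compactification and a gluing lemma for filtrations. This settles the case of affine diagonal, and a second pass gives the general case. Every account that we know aims at the same two kinds of properties of $f$; see the outline in \cite[Rem.~2.11]{ABHX} and the lecture notes \cite{Alp26}.

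We aim at a single property instead. If a separated moduli space $X$ exists, then for small $\cW$ one has $\cW=\cX\times_XM$, so the \emph{graph}
\[
\gamma=(f,\pi)\co\cW\longrightarrow\cX\times_SM
\]
is a closed immersion. This statement does not mention $X$, and we prove it directly (Theorem~\ref{T:graph}). Zariski's main theorem makes $\cW$ a dense open substack of a stack $\cY$ finite over $\cX\times_SM$, and $\cY$ inherits both valuative criteria. One application of each criterion to $\cY$ shows that $\cW=\cY$ after shrinking $M$. Since $\cW\subset\cY$ is open, the argument is purely topological: no family of filtrations or automorphisms has to be lifted along $f$. Once the graph is closed, $\cW\times_\cX\cW$ is closed in $\cW\times_SM$, and its moduli space is easily seen to be a closed \'etale equivalence relation on $M$ (Proposition~\ref{P:glue}).

Apart from standard facts, the construction uses only the local structure theorem, Zariski's main theorem and the basic properties of moduli spaces. Luna's fundamental lemma enters only in the implication (1)$\Rightarrow$(2). All of these are inputs to \cite{AHLH} as well, and none of them involves the two valuative criteria. No result of \cite{AHLH} is used.

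The proof is insensitive to the characteristic, and so it also gives the following form of \cite[Thm.~5.4]{AHLH}. In that reference, part (1) is proved under the additional assumption that the diagonal is affine.

\begin{thmx}\label{T:B}
Let $S$ be any noetherian algebraic space, and let $\cX\to S$ be a finitely presented algebraic stack with separated diagonal and affine stabilizers.
\begin{enumerate}
\item If $\cX$ is locally reductive (Definition~\ref{D:presentation}), then it has an adequate moduli space separated over $S$ if and only if it is $\Theta$-reductive and \sS-complete over $S$.
\item $\cX$ has a good moduli space separated over $S$ if and only if it is $\Theta$-reductive and \sS-complete over $S$ and its closed points have linearly reductive stabilizers.
\end{enumerate}
In either case the moduli space is proper over $S$ exactly when $\cX\to S$ satisfies the existence part of the valuative criterion for properness.
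\end{thmx}

We use $\Theta$-reductivity only once, and in the proper case that step can be bypassed. We do not know a reference for the resulting statement.

\begin{thmx}\label{T:C}
A stack $\cX$ as in Theorem~\ref{T:A} has a good moduli space proper over $S$ if and only if $\cX\to S$ is \sS-complete and satisfies the existence part of the valuative criterion for properness.
\end{thmx}

\subsubsection*{Relation to earlier work}
The plan of gluing local quotients along an \'etale equivalence relation comes from \cite{KM,AFS}. The results of Section~\ref{S:filling}, and the separatedness of $f$ in \S\ref{S:graph-proof}, are due to \cite{AHLH}; we include proofs, which follow theirs. The observation that a filling through a closed point must send the origin to that point is used in \cite[\S5.3]{AHLH} to compare automorphism groups. Zariski's main theorem has been applied to equivariant \'etale maps since Luna \cite{Luna}, and it appears in \cite[Lem.~3.30]{AHLH}. For a morphism between stacks that both have good moduli spaces, Rydh \cite{Rydh} proves Luna's lemma by first showing that a similar comparison map is a closed immersion. What is new here is to consider the graph before $X$ is known to exist, and to apply the valuative criteria to its finite compactification. We do not treat the criterion for non-separated moduli spaces \cite[Thm.~4.1]{AHLH}.

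\section{Preliminaries}

We fix a noetherian algebraic space $S$ and a stack $\cX$ as in Theorem~\ref{T:B}. All stacks are algebraic, with quasi-compact and separated diagonal. The letter $R$ denotes a discrete valuation ring (DVR) with fraction field $K$, residue field $\kappa$ and uniformizer $\varpi$. The \emph{special point} of a morphism from $\Spec R$ is the image of the closed point.

We use two topological facts about noetherian stacks without comment. Every nonempty closed subset contains a closed point. Under a representable quasi-finite morphism, the points above a closed point are closed.

\subsection{Reminder on good and adequate moduli spaces}
We refer to \cite{Alp13,Alp14} for the definitions. The basic example of an adequate moduli space is $[\Spec A/\GL_n]\to\Spec A^{\GL_n}$ \cite[Thm.~9.1.4]{Alp14}. Good moduli spaces are adequate, and in characteristic $0$ the two notions agree \cite[Prop.~5.1.4]{Alp14}. A reader interested only in Theorem~\ref{T:A} may therefore read ``good'' throughout.

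Let $\cY$ be of finite type over $S$, with adequate moduli space $q\co\cY\to Y$.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M:top} The morphism $q$ is surjective and universally closed. Its fiber over any field-valued point has a unique closed point, and in particular is connected \cite[Prop.~5.2.9, Thm.~5.3.1]{Alp14}.
\item\label{M:univ} The morphism $q$ is initial among morphisms to algebraic spaces (\cite[Thm.~6.6]{Alp13}, \cite[Thm.~3.12]{AHR}), and $Y$ is of finite type over $S$ \cite[Thm.~6.3.3]{Alp14}.
\item\label{M:bc} Being an adequate moduli space is stable under flat base change and is \'etale local on the target \cite[Prop.~5.2.9]{Alp14}.
\item\label{M:good} If $q$ is good, then the closed points of $\cY$ have linearly reductive stabilizers \cite[Prop.~12.14]{Alp13}. The converse holds if $q$ has affine diagonal \cite[Thm.~9.3]{AHR}; we need it only for Theorem~\ref{T:B}(2).
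\end{enumerate}

\subsection{Reminder on quotient presentations}

\begin{defn}\label{D:presentation}
A \emph{quotient presentation} around a closed point $x\in|\cX|$ is a representable \'etale morphism $f\co(\cW,w)\to(\cX,x)$, with $\cW=[\Spec A/\GL_n]$, that induces an isomorphism of stabilizers at $w$. The stack $\cX$ is \emph{locally reductive} if there is one around every closed point.\footnote{Representability is not part of the definition in \cite{AHLH}, but it can always be arranged when the diagonal is separated \cite[Prop.~12.5]{AHR}.}
\end{defn}

Given a quotient presentation, we write $\pi\co\cW\to M=\Spec A^{\GL_n}$ and $m=\pi(w)$. The points $w$ and $m$ are closed. By \ref{M:univ}, $M$ is of finite type over $S$, and it is separated over $S$ because it is affine. To \emph{shrink} the presentation means to replace $M$ by an affine open neighborhood of $m$, and $\cW$ by its preimage.

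\begin{thm}[Alper--Hall--Rydh]\label{T:AHR}
Let $x\in|\cX|$ be a closed point.
\begin{enumerate}
\item \textup{(Local structure, \cite[Thm.~1.1]{AHR}.)} If the stabilizer of $x$ is linearly reductive, then there is a quotient presentation around $x$.
\item \textup{(Luna's fundamental lemma, \cite[Thm.~3.14]{AHR}.)} If $\cX$ has an adequate moduli space $X$, then any quotient presentation around $x$ can be shrunk so that $M\to X$ is \'etale and $\cW=\cX\times_XM$.
\end{enumerate}
\end{thm}

\subsection{Realizing specializations by DVRs}
Let $\cY$ be of finite type over a noetherian algebraic space $B$. We say that $\cY\to B$ satisfies the \emph{existence part of the valuative criterion} if, for every DVR $R$ over $B$, every $B$-morphism $\Spec K\to\cY$ extends to $\Spec R$ after an extension of DVRs. Call a point $\Spec k\to\cY$ \emph{finitely generated} if the field $k$ is finitely generated over the residue field of its image in $B$. Every point of $|\cY|$ has such a representative.

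\begin{lem}\label{L:dvr}\
\begin{enumerate}
\item Let $y\co\Spec k\to\cY$ be finitely generated, and let $z\in|\cY|$ lie in its closure. Then there are a DVR $R$ with $K\supset k$ and a morphism $\Spec R\to\cY$ that extends $y_K$ and has special point $z$.
\item If $\cY\to B$ is universally closed, then it satisfies the existence part of the valuative criterion. As special point of the extension one may take any point of the special fiber of $\cY\times_B\Spec R$ that lies in the closure of the given $K$-point.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $V\to\cY$ be a smooth cover by a scheme of finite type over $B$. Lift $z$ to $v_0\in V$, and lift $y$ to a generization $v$ of $v_0$. The residue field $L$ of a point of $V\times_\cY\Spec k$ above $v$ is finitely generated over $k$, and hence over $\kappa(v)$. If $v\ne v_0$, there is a DVR with fraction field $L$ that realizes the specialization $v\rightsquigarrow v_0$ \cite[Tag~054F]{Stacks}. If $v=v_0$, take the constant morphism from $\Spec L[u]_{(u)}$.

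(2) The closure of the $K$-point in $\cY\times_B\Spec R$ meets the special fiber. Apply (1) over the base $\Spec R$.
\end{proof}

\section{The two valuative criteria}\label{S:filling}

In this section we recall the two criteria of \cite{AHLH}. We then show that they are necessary, and that in characteristic $0$ they make the local structure theorem applicable.

\subsection{Definitions}
For a ring $A$ put $\Theta_A=[\Spec A[t]/\bG_m]$, and for a DVR $R$ put
\[
\oST_R=[\Spec\big(R[s,t]/(st-\varpi)\big)/\bG_m],
\]
where $s$ and $t$ have weights $1$ and $-1$. For a field $k$, the stack $\Theta_k$ has an open point $1$ and a closed point $0$.

Let $\cT$ be $\Theta_R$ or $\oST_R$. Its good moduli space is $\Spec R$, so every morphism from $\cT$ to an algebraic space factors through $\Spec R$. It has a unique closed point $0$, and the only open substack containing $0$ is $\cT$ itself. We have
\[
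\Theta_R\minus0=\Spec R\cup_{\Spec K}\Theta_K,\qquad
\oST_R\minus0=\Spec R\cup_{\Spec K}\Spec R.
\]
The closed substack $\{t=0\}\subset\oST_R$ is isomorphic to $\Theta_\kappa$. Its closed point is $0$, and its open point is the closed point of $\{s\neq0\}\cong\Spec R$.

\begin{defn}[{\cite[Defs.~3.10 and 3.38]{AHLH}}]\label{D:filling}
A stack $\cY$ of finite type over a noetherian algebraic space $B$ is \emph{$\Theta$-reductive} (resp.\ \emph{\sS-complete}) over $B$ if, for every DVR $R$ over $B$ and for $\cT=\Theta_R$ (resp.\ $\cT=\oST_R$), every $B$-morphism $\cT\minus0\to\cY$ extends to $\cT$, uniquely up to unique isomorphism.
\end{defn}

\begin{rem}\label{R:affine}
Both conditions are preserved by noetherian base change $B'\to B$. They also pass from $\cY$ to any stack that is affine and of finite type over $\cY$. Indeed, $\cT$ is regular and $0$ has codimension $2$, so a section over $\cT\minus0$ of an affine morphism to $\cT$ extends uniquely to $\cT$.
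\end{rem}

\subsection{Stacks that are locally quotients}

\begin{prop}\label{P:necessary}
Let $\cY$ be of finite type over $S$, and let $\cY\to Y$ be an $S$-morphism to an algebraic space separated over $S$. Suppose that $Y$ has an \'etale cover by affine schemes $U$ such that each $\cY\times_YU$ has the form $[\Spec A/\GL_n]$. Then $\cY$ is $\Theta$-reductive and \sS-complete over $S$.
\end{prop}

\begin{proof}
Let $g\co\cT\minus0\to\cY$ be an $S$-morphism. Its composite with $\cY\to Y$ factors through an $R$-point of $Y$. For $\Theta_R$ this holds because $\Theta_K\to Y$ factors through $\Spec K$, and for $\oST_R$ it holds because $Y\to S$ is separated. Any extension of $g$ lies over the same $R$-point.

Unique extensions glue, so we may replace $\cT$ by $\cT'=\cT\times_{\Spec R}\Spec R'$, where $R'$ is an \'etale $R$-algebra such that $\Spec R'\to Y$ lifts to some $U$. We must then extend a morphism to $[\Spec A/\GL_n]$, that is, a vector bundle of rank $n$ together with a section of the associated affine morphism with fiber $\Spec A$. Now $\cT'$ is the quotient by $\bG_m$ of a regular scheme of dimension at most $2$, in which the missing locus has codimension $2$. The pushforward of the vector bundle is reflexive, hence locally free, and it is the unique extension. The section extends uniquely as in Remark~\ref{R:affine}.
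\end{proof}

\subsection{Stabilizers of closed points}

\begin{lem}\label{L:reductive}
If $S$ has characteristic $0$ and $\cX$ is \sS-complete over $S$, then $\cX$ is locally reductive.
\end{lem}

\begin{proof}
A closed point of $\cX$ is the image of a closed point of some geometric fiber $\cX_k$ of $\cX\to S$. Let $G$ be the stabilizer of the latter, and let $U\subset G$ be the unipotent radical. By Theorem~\ref{T:AHR}(1) it suffices to show that $U$ is trivial.

The morphism $BG\to\cX_k$ is a closed immersion, and $BU\to BG$ is affine because $G/U$ is affine. Hence $BU$ is \sS-complete over $k$. Let $R=k[\![\varpi]\!]$. Every $U$-torsor on $\oST_R$ is trivial, since $H^1(\oST_R,\cO)=0$ and $U$ is an iterated extension of copies of $\bG_a$. Therefore every $U$-torsor on $\oST_R\minus0$ is trivial. But gluing two trivial torsors on $\Spec R$ along $u\in U(K)$ gives a trivial torsor only if $u\in U(R)$. Thus $U(K)=U(R)$. As $U$ is isomorphic to an affine space, it is a point.
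\end{proof}

\section{Quotient presentations with closed graph}\label{S:graph}

The \emph{graph} of a quotient presentation is the morphism $\gamma=(f,\pi)\co\cW\to\cX\times_SM$. The following result is the heart of the proof.

\begin{thm}\label{T:graph}
If $\cX$ is $\Theta$-reductive and \sS-complete over $S$, then every quotient presentation can be shrunk so that its graph is a closed immersion.
\end{thm}

We first treat open substacks, and then reduce to that case by Zariski's main theorem.

\subsection{Dense open substacks with a moduli space}

\begin{lem}\label{L:key}
Let $M$ be a scheme of finite type over $S$, and let $\cY$ be of finite type, $\Theta$-reductive and \sS-complete over $M$. Let $\cW\subset\cY$ be a dense open substack such that $\cW\to M$ is an adequate moduli space. Suppose that $w\in|\cW|$ is closed in $\cY$, and let $m\in M$ be its image. Then $\cW=\cY$ over an open neighborhood of $m$.
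\end{lem}

\begin{proof}
Let $E\subset|\cY|$ be the set of points whose image in $M$ has $m$ in its closure. It suffices to show that $E\subset|\cW|$. Indeed, the image of $\cY\minus\cW$ in $M$ is then a constructible set containing no generization of $m$, so its closure misses $m$.

Every point of $E\cap|\cW|$ specializes to $w$. This follows from \ref{M:top}: the closure of the point in $\cW$ meets the fiber over $m$, and $w$ is the only closed point of that fiber.

\medskip\noindent
\emph{Step 1: If $k$ is a field and $\lambda\co\Theta_k\to\cY$ has $\lambda(1)\in E\cap|\cW|$, then $\lambda(0)\in|\cW|$.}
Since $\cY$ is finitely presented over $M$, we may replace $k$ by a subfield and assume that $\lambda(1)$ is finitely generated. By Lemma~\ref{L:dvr}(1), there are a DVR $R$ with $K\supset k$ and a morphism $\Spec R\to\cW$ that extends $\lambda(1)_K$ and has special point $w$. Together with $\lambda_K$ it defines a morphism $\Theta_R\minus0\to\cY$, which extends to $g\co\Theta_R\to\cY$ by $\Theta$-reductivity. The point $g(0)$ is a specialization of the closed point $w$, so $g(0)=w$. Hence $g$ factors through $\cW$, and so does $\lambda_K$.

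\medskip\noindent
\emph{Step 2: Every $z\in E$ lies in $|\cW|$.}
As $\cW$ is dense, Lemma~\ref{L:dvr}(1) gives a morphism $\xi\co\Spec R\to\cY$ with generic point in $\cW$ and special point $z$. As $\cW\to M$ is universally closed, after extending $R$ there is an $M$-morphism $a\co\Spec R\to\cW$ with $a_K\cong\xi_K$, by Lemma~\ref{L:dvr}(2). By \sS-completeness there is a morphism $h\co\oST_R\to\cY$ that restricts to $a$ on $\{s\ne0\}$ and to $\xi$ on $\{t\ne0\}$. The special point of $a$ has the same image in $M$ as $z$, so it lies in $E\cap|\cW|$. Step 1, applied to the restriction of $h$ to $\{t=0\}\cong\Theta_\kappa$, gives $h(0)\in|\cW|$. Hence $h$ factors through $\cW$, and $z\in|\cW|$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:graph}}\label{S:graph-proof}
Let $f\co(\cW,w)\to(\cX,x)$ be a quotient presentation.

\medskip\noindent
\emph{The morphism $f$ is separated.}
Its diagonal is an open immersion, and we need the image to be stable under specialization. By Lemma~\ref{L:dvr}(1), it suffices to show the following: given $\Spec R\to\cX$, two sections $a,b$ of the algebraic space $V=\cW\times_\cX\Spec R$ that agree over $K$ are equal.

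The sections define a morphism $\oST_R\minus0\to V$. Its projection to $\cW$ extends to $h\co\oST_R\to\cW$, by Proposition~\ref{P:necessary} applied to $\cW\to M$. Uniqueness of extensions in $\cX$ identifies $f\circ h$ with the composite $\oST_R\to\Spec R\to\cX$. We thus obtain an extension $\oST_R\to V$. It factors through $\Spec R$, so $a=b$.

\medskip\noindent
\emph{After shrinking, $\gamma$ is finite.}
The composite of $\gamma$ with the projection to $\cX$ is $f$. Hence $\gamma$ is representable, separated, unramified and of finite type, and in particular quasi-finite. By Zariski's main theorem \cite[Thm.~16.5]{LMB}, it factors as
\[
\cW\hookrightarrow\cY\longrightarrow\cX\times_SM,
\]
with the first map a dense open immersion and the second map finite. By Remark~\ref{R:affine}, $\cY$ is $\Theta$-reductive and \sS-complete over $M$.

Since $m$ is a closed point of $M$, the morphism $\Spec\kappa(m)\to S$ is quasi-finite. So the fiber $\cY_m$ is a closed substack of $\cY$ that is representable and quasi-finite over $\cX$. The point $w\in|\cY_m|$ lies above the closed point $x$, and is therefore closed in $\cY$. By Lemma~\ref{L:key} we may shrink so that $\cW=\cY$.

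\medskip\noindent
\emph{After shrinking, $\gamma$ is a monomorphism.}
Put $\cP=\cW\times_{\cX\times_SM}\cW$. The first projection $p\co\cP\to\cW$ is finite, and the diagonal $\Delta\co\cW\to\cP$ is an open immersion because $\gamma$ is unramified. So $C=p(|\cP|\minus\Delta(|\cW|))$ is closed in $|\cW|$. We claim that $w\notin C$.

Let $k$ be an algebraic closure of $\kappa(m)$, and let $\bar w$ be a $k$-point representing the unique closed point of $\cW_k=\cW\times_M\Spec k$. It lies above $w$. A $k$-point of $p^{-1}(\bar w)$ is a pair $(b,\phi)$ with $b\in\cW_k(k)$ and $\phi\co f(\bar w)\cong f(b)$. As $\cW_k\to\cX\times_S\Spec k$ is finite, the image of $\bar w$ is closed, and hence $b$ is closed. Thus $b\cong\bar w$, and we may take $b=\bar w$. Then $\phi$ comes from an automorphism of $\bar w$, because $f$ preserves the stabilizer at $w$. So $(b,\phi)$ lies on the diagonal, which proves the claim.

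By \ref{M:top}, the set $\pi(C)$ is closed and does not contain $m$. Shrinking $M$ away from it makes $\Delta$ an isomorphism. Then $\gamma$ is a finite monomorphism, that is, a closed immersion.\qed

\section{Construction of the moduli space}

In this section we glue presentations with closed graph and deduce the theorems of the introduction. The gluing does not use the valuative criteria.

\subsection{Gluing}

\begin{prop}\label{P:glue}
Suppose that $\cX$ is covered by finitely many quotient presentations whose graphs are closed immersions. Then $\cX$ has an adequate moduli space $q\co\cX\to X$ with $X$ separated over $S$, and $q$ has affine diagonal.
\end{prop}

\begin{proof}
Let $f\co\cW\to\cX$ and $\pi\co\cW\to M$ be the disjoint unions of the given presentations and of their moduli spaces. Then $f$ is \'etale and surjective, and $\gamma=(f,\pi)$ is still a closed immersion. Put $\cW_2=\cW\times_\cX\cW$, with projections $p_1,p_2$. The base change of $\gamma$ along $f$ is a closed immersion
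\begin{equation}\label{E:closed}
(p_1,\pi p_2)\co\cW_2\hookrightarrow\cW\times_SM.
\end{equation}
So, locally on the separated scheme $M\times_SM$, the stack $\cW_2$ is the quotient of an affine scheme by some $\GL_n$. It therefore has an adequate moduli space $\pi_2\co\cW_2\to M_2$, with an affine morphism $(q_1,q_2)\co M_2\to M\times_SM$. By \eqref{E:closed}, the morphism
\[
\rho=(p_1,\pi_2)\co\cW_2\longrightarrow\cW\times_{M,q_1}M_2
\]
is a closed immersion as well.

\medskip\noindent
\emph{Step 1: $q_1$ is \'etale and $\rho$ is an isomorphism.}
Let $B$ be the strict henselization of $M$ at an arbitrary point, and let $k$ be an algebraic closure of its residue field. Subscripts denote base change over $M$, where $M_2$ maps to $M$ by $q_1$. Let $\bar w\in\cW_k(k)$ represent the unique closed point of $\cW_k$.

The fiber $F=p_1^{-1}(\bar w)$ is a finite \'etale $k$-scheme, and $\rho$ embeds it in $(M_2)_k$ as a closed subscheme. It contains every $k$-point of $(M_2)_k$. Indeed, $\rho$ identifies the fiber of $\pi_2$ over such a point with a nonempty closed substack of $\cW_k$, and this substack contains $\bar w$. Hence $F\to(M_2)_k$ is bijective, and $(M_2)_k$ is finite.

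As $B$ is henselian, each point of the closed fiber of $(M_2)_B$ lies in an open and closed subscheme $N$ that is local and finite over $B$ \cite[18.5.11]{EGA}. Let $\cN\subset(\cW_2)_B$ be its preimage. The morphism $\cN\to\cW_B$ is \'etale, and it is finite because $\cN$ is closed in $\cW_B\times_BN$. Its degree at $\bar w$ is the number of points of $N_k$. This number is $1$, as $N$ is local and the residue field of $B$ is separably closed. By \ref{M:bc} we have $\Gamma(\cW_B,\cO)=B$. In particular $\cW_B$ is connected, so $\cN\cong\cW_B$, and taking global functions gives $N\cong\Spec B$. This proves that $q_1$ is \'etale.

Now $\rho$ is a closed immersion between stacks \'etale over $\cW$, so it is also an open immersion. Its image meets every fiber of $\cW\times_MM_2\to M_2$, and these fibers are connected. Hence $\rho$ is an isomorphism. By symmetry, the same statements hold for $p_2$ and $q_2$.

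\medskip\noindent
\emph{Step 2: $M_2\to M\times_SM$ is a closed equivalence relation.}
This morphism is unramified by Step 1. It is universally closed, because $\pi_2$ is surjective and $\cW_2\to M\times_SM$ is universally closed by \eqref{E:closed}. Also by \eqref{E:closed}, a nonempty geometric fiber of $\cW_2\to M\times_SM$ is closed in a geometric fiber of $\pi$. It therefore has a unique closed point, and so is connected. Thus the geometric fibers of $M_2\to M\times_SM$, which are discrete, have at most one point. A universally closed, unramified and universally injective morphism is a closed immersion \cite[Tag~04XV]{Stacks}.

By Step 1 and \ref{M:bc}, the stack $\cW_2\times_{p_2,\cW,p_1}\cW_2$ has adequate moduli space $M_2\times_{q_2,M,q_1}M_2$. By \ref{M:univ}, the identity, inverse and composition of the groupoid $\cW_2\rightrightarrows\cW$ descend to the moduli spaces. So $M_2$ is reflexive, symmetric and transitive.

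\medskip\noindent
\emph{Step 3: Passing to the quotient.}
By Steps 1 and 2, $X=M/M_2$ is an algebraic space separated over $S$. The two pullbacks of $\cW\to M\to X$ to $\cW_2$ agree, so this morphism descends to $q\co\cX\to X$. The induced morphism $\cW\to\cX\times_XM$ is an isomorphism, because its base change along the cover $f$ is
\[
\rho\co\cW_2\longrightarrow\cW\times_XM=\cW\times_MM_2.
\]
Thus $\pi$ is the base change of $q$ along the \'etale cover $M\to X$. Hence $q$ has affine diagonal, and it is an adequate moduli space by \ref{M:bc}.
\end{proof}

\subsection{Proof of the existence theorem}

\begin{proof}[Proof of Theorem~\ref{T:B}]
(1) Suppose that $\cX$ is $\Theta$-reductive and \sS-complete. By Theorem~\ref{T:graph}, around each closed point there is a quotient presentation whose graph is a closed immersion. The images are open and contain all closed points, so they cover $\cX$, and finitely many of them suffice. Proposition~\ref{P:glue} gives a separated adequate moduli space.

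Conversely, let $\cX\to X$ be an adequate moduli space with $X$ separated over $S$. Apply Theorem~\ref{T:AHR}(2) at every closed point. The resulting presentations cover $\cX$, so the \'etale morphisms $M\to X$ cover $X$. Hence Proposition~\ref{P:necessary} applies.

(2) Under either hypothesis the closed points have linearly reductive stabilizers, by \ref{M:good}. So $\cX$ is locally reductive by Theorem~\ref{T:AHR}(1), and (1) applies. The moduli space constructed in Proposition~\ref{P:glue} is good, again by \ref{M:good}.

It remains to discuss properness. The space $X$ is separated and of finite type over $S$. If it is proper, then $\cX\to S$ is universally closed, and Lemma~\ref{L:dvr}(2) applies. Conversely, suppose that $\cX\to S$ satisfies the existence part of the valuative criterion, and let $R$ be a DVR over $S$. A $K$-point of $X$ lifts to $\cX$ over a finite extension of $K$, and this extension is the fraction field of a DVR dominating $R$. So $X\to S$ also satisfies the existence part of the valuative criterion, and is therefore proper.
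\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Under either condition $\cX$ is locally reductive. For (1) this follows from \ref{M:good} and Theorem~\ref{T:AHR}(1), and for (2) it is Lemma~\ref{L:reductive}. Since good and adequate moduli spaces agree in characteristic $0$, the result follows from part (1) and the last sentence of Theorem~\ref{T:B}.
\end{proof}

\begin{rem}
In Section~\ref{S:graph} the two criteria are applied only to DVRs produced by Lemma~\ref{L:dvr}. These are constructed by blowing up, normalizing and localizing, so for excellent $S$ they can be taken essentially of finite type over $S$. In that case it is enough, in Theorem~\ref{T:B}, to test $\Theta$-reductivity and \sS-completeness on such DVRs, as in \cite[Thm.~5.4]{AHLH}.
\end{rem}

\subsection{The proper case}

\begin{proof}[Proof of Theorem~\ref{T:C}]
The conditions are necessary by Theorem~\ref{T:A}. For the converse, note that the construction used $\Theta$-reductivity only in Step 1 of Lemma~\ref{L:key}. That lemma is applied to a stack $\cY$ finite over $\cX\times_SM$, so $\cY\to M$ now satisfies the existence part of the valuative criterion. It is therefore enough to prove the lemma with this hypothesis in place of $\Theta$-reductivity.

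In the notation of its proof, suppose that $z\in E\minus|\cW|$, and represent $z$ by a finitely generated point $\Spec k\to\cY$. Lemma~\ref{L:dvr}(1) gives a DVR over $M$ with $K\supset k$ and special point $m$. The valuative criterion then shows that $z$ specializes to a point above $m$, which again lies outside $\cW$. So we may assume that $z$ lies above $m$.

Construct $\xi$, $a$ and $h$ as in Step 2 of the lemma. By \ref{M:top}, the closure of $\xi_K$ in $\cW\times_M\Spec R$ contains the unique closed point of the special fiber, and this point lies above $w$. By Lemma~\ref{L:dvr}(2), we may thus choose $a$ with special point $w$. Then $h(0)$ is a specialization of $w$, so it equals $w$. Hence $h$ factors through $\cW$, contradicting $z\notin|\cW|$.
\end{proof}

\begin{thebibliography}{ABHX20}

\bibitem[ABHX20]{ABHX} J.~Alper, H.~Blum, D.~Halpern-Leistner and C.~Xu, \emph{Reductivity of the automorphism group of K-polystable Fano varieties}, Invent. Math. \textbf{222} (2020), 995--1032.

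\bibitem[AFS17]{AFS} J.~Alper, M.~Fedorchuk and D.~I.~Smyth, \emph{Second flip in the Hassett--Keel program: existence of good moduli spaces}, Compos. Math. \textbf{153} (2017), 1584--1609.

\bibitem[AHLH23]{AHLH} J.~Alper, D.~Halpern-Leistner and J.~Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. \textbf{234} (2023), 949--1038.

\bibitem[AHR19]{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{The \'etale local structure of algebraic stacks}, arXiv:1912.06162. Results are numbered as in the version cited in \cite{AHLH}.

\bibitem[AHR20]{AHR20} J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020), 675--738.

\bibitem[Alp13]{Alp13} J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.

\bibitem[Alp14]{Alp14} J.~Alper, \emph{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. \textbf{1} (2014), 489--531.

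\bibitem[Alp]{Alp26} J.~Alper, \emph{Stacks and Moduli}, lecture notes.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem[KM97]{KM} S.~Keel and S.~Mori, \emph{Quotients by groupoids}, Ann. of Math. \textbf{145} (1997), 193--213.

\bibitem[LMB00]{LMB} G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[Lun73]{Luna} D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'em. \textbf{33} (1973), 81--105.

\bibitem[Ryd20]{Rydh} D.~Rydh, \emph{A generalization of Luna's fundamental lemma for stacks with good moduli spaces}, arXiv:2008.11118.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
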